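# Minimal surfaces in the Heisenberg group with arbitrary conformal structure and monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister, Inoguchi and Kobayashi reduced the construction of nowhere vertical minimal surfaces in $\mathrm{Nil}_3$ with non-trivial topology to closing conditions. We solve the closing problem on every open Riemann surface, with any prescribed monodromy in $\mathrm{Iso}_\circ(\mathrm{Nil}_3)$, any prescribed vertical flux, and with Runge approximation. Allowing vertical points, we prove that every open Riemann surface admits a proper, hence complete, conformal minimal immersion into $\mathrm{Nil}_3$.

## 1. Introduction

Let $\mathrm{Nil}_3$ be the Heisenberg group in exponential coordinates, with the left invariant metric
$$dx_1^2+dx_2^2+\theta^2,\qquad \theta=dx_3+\tfrac12(x_2dx_1-x_1dx_2).$$
Put $\pi=(x_1,x_2)$. The group $\mathrm{Iso}_\circ(\mathrm{Nil}_3)=\mathrm{Nil}_3\rtimes \mathrm{SO}(2)$ preserves $\theta$. An immersion $f$ of a surface is *vertical* at the points where $\pi f$ is singular.

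### Previous results

Dorfmeister, Inoguchi and Kobayashi [DIK] study nowhere vertical minimal immersions with symmetries $f\circ\gamma=\rho\circ f$. They characterize the symmetries through the Gauss map (Theorem 1.5) and show that every such surface comes from an invariant holomorphic potential (Corollary 2.6). They prove that the surface closes exactly when the loop monodromy satisfies three conditions at $\lambda=1$ (Theorem 2.11).

These results are criteria. The examples in [DIK] are surfaces invariant under one-parameter groups and one further cylinder. Moreover, a potential gives a surface only where the Iwasawa decomposition exists, so the conformal type is not controlled. Kobayashi [Ko] later solved the closing conditions for all cylinders, in terms of pairs of closed plane curves of equal signed area, allowing singular points.

Known complete minimal surfaces in $\mathrm{Nil}_3$ include the invariant surfaces [FMP], the entire graphs [FM], the horizontal catenoids [DH], and periodic examples such as saddle towers [Ca].

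In $\mathbb R^3$, Alarcón and López [AL] proved a Runge theorem and showed that every open Riemann surface has a conformal minimal immersion projecting properly to a plane. That theory and its recent extensions, such as [AF2, Sa], rest on a holomorphic Weierstrass formula. In $\mathrm{Nil}_3$ the Weierstrass data solve a nonlinear equation. I know of no earlier Runge theorem there, and of no earlier construction of complete examples of arbitrary conformal type.

### New results

Fix a connected open Riemann surface $M$, of any topology, with universal cover $\widetilde M$ and deck group $\Gamma$. Fix homomorphisms
$$\rho:\Gamma\to \mathrm{Iso}_\circ(\mathrm{Nil}_3),\qquad F:H_1(M;\mathbb Z)\to\mathbb R .$$
A *domain* is a compact connected subsurface of $M$ with smooth boundary. A compact set is *Runge* if its complement has no relatively compact component.

Let $S\subset M$ be compact and connected, or let $S=M$. An *admissible immersion over $S$* is a conformal minimal immersion $f$ into $\mathrm{Nil}_3$, defined on the preimage in $\widetilde M$ of a connected open neighbourhood of $S$, such that:

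1. $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$;
2. the vertical flux $\int_c *f^*\theta$ equals $F([c])$ for every closed curve $c$ in $S$;
3. $f$ is not everywhere vertical.

Condition 3 only excludes pieces of vertical planes. If $\rho$ is trivial, $f$ descends to a neighbourhood of $S$ in $M$.

**Theorem A.** *Let $M,\rho,F$ be arbitrary. There is a nowhere vertical admissible immersion over $M$. Moreover, every nowhere vertical admissible immersion over a Runge domain $K$ is a $C^1$ limit, over $K$, of nowhere vertical admissible immersions over $M$.*

**Theorem B.** *Let $M$ and $F$ be arbitrary and let $\rho$ be trivial. There is an admissible immersion $f:M\to\mathrm{Nil}_3$ such that $\pi f:M\to\mathbb R^2$ is proper. In particular $f$ is proper and complete. Every admissible immersion over a Runge domain $K$ is a $C^1(K)$ limit of such immersions.*

For trivial $\rho$, Theorem A and [DIK, §2.1] show that the closing conditions of [DIK, Theorem 2.11] are solvable on every open Riemann surface, with an Iwasawa decomposition that exists at every point and with no singular points. If $F$ is injective and $H_1(M;\mathbb Z)$ has rank at least two, the immersion cannot factor through a simply connected surface or a cylinder.

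Openness is needed, since $\mathrm{Nil}_3$ contains no closed minimal surface. The two conclusions cannot be combined unless $M$ is simply connected, since a complete nowhere vertical minimal surface is an entire graph [DH, Theorem 3.1]. We make no claim about embeddedness.

### Method

The main difficulty is to extend, approximately, a solution of a nonlinear elliptic equation to an arbitrarily large domain. We give two ways to do so.

- For Theorem A, we make the holomorphic coefficients of the Gauss equation very large outside the given domain. This forces a chosen Dirichlet condition on its boundary (§5).
- For Theorem B, a rapidly oscillating López–Ros deformation [LR] averages the equation to a triangular one, which is globally solvable (§6).

The spinor representation is that of Berdinsky and Taimanov [BT] in another basis. Lemma 3.1 follows the Lax–Malgrange duality argument. Period-dominating families, the use of arcs, and the pattern of the properness argument come from the Euclidean theory [AL, AF1].

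## 2. Spinors and periods

A domain $L$ is a *thickening* of a domain $K$ if $K\subset\operatorname{int}L$ and $L\setminus\operatorname{int}K$ is a collar of $\partial K$. If $K$ is Runge, then so are its thickenings, $\pi_1(K)$ injects into $\Gamma$, and $H^1(M;\mathbb Z)\to H^1(K;\mathbb Z)$ is onto.

We use the following classical facts about open Riemann surfaces [Bi, Fo].

- A continuous function on a Runge compact set, holomorphic in its interior, is a uniform limit of global holomorphic functions (Runge–Mergelyan).
- A function holomorphic near any compact set is a uniform limit there of global meromorphic functions.
- Every divisor is principal, holomorphic vector bundles are trivial, and every class in $H^1(M;\mathbb Z)$ is the winding class of a zero-free holomorphic function.

Fix a holomorphic immersion $z:M\to\mathbb C$ [GN]. It defines $\partial_z$, $\partial_{\bar z}$ and an area measure globally.

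### The Dirac equation

Write $f^{-1}f_z=\phi=(\phi_1,\phi_2,\phi_3)$. Consider the equations
$$(\phi_1)_{\bar z}=-\operatorname{Re}(\phi_3\bar\phi_2),\quad(\phi_2)_{\bar z}=\operatorname{Re}(\phi_3\bar\phi_1),\quad(\phi_3)_{\bar z}=i\operatorname{Im}(\phi_1\bar\phi_2).\tag{2.1}$$
Their imaginary parts are the integrability conditions of $f^{-1}df=2\operatorname{Re}(\phi\,dz)$. Their real parts say that $f$ is harmonic.

The map $f$ is a conformal immersion when $\phi\ne0$ and $\sum\phi_j^2=0$. This punctured cone is doubly covered by $\psi=(s,t)\in\mathbb C^2\setminus\{0\}$ through
$$\Phi(\psi)=\Big(st,\ \frac{s^2-t^2}2,\ \frac{s^2+t^2}{2i}\Big).$$
Put $H(\psi)=\frac12\operatorname{Im}(\bar st)$. For $\phi=\Phi(\psi)$, the system (2.1) reads
$$(s^2)_{\bar z}=-2H|s|^2,\qquad (t^2)_{\bar z}=-2H|t|^2,\qquad (st)_{\bar z}=-2H\operatorname{Re}(s\bar t).$$
Hence conformal minimal immersions of a simply connected surface, up to left translation, correspond to the nowhere zero solutions $\pm\psi$ of
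$$\psi_{\bar z}=-H(\psi)\,\bar\psi .\tag{2.2}$$
Solutions of class $W^{1,4}$ are real analytic by elliptic regularity.

The Jacobian of $\pi f$ is $4H|\psi|^2$, so the vertical points are the zeros of $H$. We call $f$ and $\psi$ *upward* if $H>0$.

Both $H$ and (2.2) are invariant under $\mathrm{SL}_2(\mathbb R)$. A matrix $R\in\mathrm{SO}(2)$ acting on $\psi$ fixes $\phi_3$ and rotates $(\phi_2,\phi_1)$ by twice its angle. Thus the spinor of a $\rho$-equivariant immersion over a Runge domain $L$ satisfies, on the universal cover of $L$,
$$\psi\circ\gamma=R_\gamma\psi,\qquad\gamma\in\pi_1(L),$$
where $R_\gamma\in \mathrm{SO}(2)$ induces the rotational part of $\rho(\gamma)$. So $\psi$ is a section of a flat bundle $E$. In a holomorphic trivialization of $E$, equation (2.2) has the form $v_{\bar z}=N(x,v)$ with $N$ smooth.

### Periods

A *spine* of $L$ is a finite graph $C\subset\operatorname{int}L$, with smooth edges, onto which $L$ deformation retracts. Choose a base point $p_0\in C$, a lift $\tilde p_0$, and a spanning tree. These give free generators $\gamma_1,\dots,\gamma_l$ of $\pi_1(L)$, where $l\ge0$. Each generator runs once through a *private* edge that the others do not use.

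Let $\psi$ be continuous along the lift of $\gamma_j$ starting at $\tilde p_0$. Solve $c_j^{-1}\dot c_j=2\operatorname{Re}(\Phi(\psi)\dot z)$ with $c_j(0)=0\in\mathrm{Nil}_3$, and set
$$P_j(\psi)=\Big(c_j(1),\ 2\operatorname{Im}\int_{\gamma_j}\Phi_3(\psi)\,dz\Big)\in\mathbb R^4,\qquad P=(P_1,\dots,P_l).$$
The last entry of $P_j$ is the flux. The map $P$ is a continuous polynomial for the supremum norm.

Suppose $\psi$ is the spinor of an admissible $f$, and $\psi'$ is a nowhere zero solution of (2.2) with the same matrices $R_\gamma$ and with $P(\psi')=P(\psi)$. Then the immersion $f'$ with spinor $\psi'$ and $f'(\tilde p_0)=f(\tilde p_0)$ is $\rho$-equivariant and has flux $F$. Indeed, $f'\circ\gamma_j$ and $\rho(\gamma_j)\circ f'$ have the same logarithmic derivative and agree at $\tilde p_0$. We always normalize in this way, so uniform convergence of spinors gives $C^1$ convergence of immersions.

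Call a spine *good* for $\psi$ if $H(\psi)\neq0$ at some point of each private edge. Admissible immersions have good spines, since $\{H\ne0\}$ is dense by analyticity.

**Lemma 2.1.** *If $C$ is good for a continuous section $\psi$ of $E$ over $C$, then $dP(\psi)$ is onto.*

*Proof.* Along an edge write $2\Phi(\psi)\dot z=V-iV^\perp$. The map $\psi\mapsto(V,V^\perp)$ covers the manifold of pairs of orthogonal vectors in $\mathbb R^3$ of equal nonzero length.

Turning $V^\perp$ about $V$ changes $V_3^\perp$ at the rate $(V\times V^\perp)_3/|V|$, and $(V\times V^\perp)_3=4H|\psi|^2|\dot z|^2$. So $\psi\mapsto(V,V_3^\perp)$ is a local diffeomorphism where $H\neq0$.

We may therefore vary $V$ and $V^\perp_3$ freely on a short part of the private edge of $\gamma_j$. This changes only $P_j$. The variation of $c_j(1)$, right translated to the identity, is $\int \operatorname{Ad}(c_j)\,\delta V$, and that of the flux is $-\int\delta V^\perp_3$. These take all values. ∎

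## 3. A stability lemma

On a domain $L$, the operator $\partial_{\bar z}$ has a bounded right inverse $T:L^4(L)\to W^{1,4}(L)$. To define $Te$, solve $h_{z\bar z}=e$ with $h|_{\partial L}=0$ and put $Te=h_z$. The embedding $W^{1,4}(L)\subset C^0(L)$ is compact.

In this section functions take values in $\mathbb C^2$, and $C$ is a spine of $L$.

**Lemma 3.1.** *Let $B$ be a bounded measurable field of real linear endomorphisms of $\mathbb C^2$ on $L$. Let $\Lambda:C^0(C)\to\mathbb R^k$ be bounded, linear and onto. Then*
$$\mathcal D:W^{1,4}(L)\to L^4(L)\times\mathbb R^k,\qquad \mathcal Dv=(v_{\bar z}-Bv,\ \Lambda v),$$
*has a bounded linear right inverse.*

*Proof.* The operator $(e,c)\mapsto\mathcal DTe$ is the identity plus a compact operator. So the range of $\mathcal D$ is closed, and $\mathcal D$ has a bounded right inverse on a closed subspace of finite codimension. It remains to show that the range is dense.

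Let $(\zeta,c)\in L^{4/3}(L)\times\mathbb R^k$ annihilate the range. Extend $\zeta$ and $B$ by zero to $M$. Testing with functions supported in $M\setminus C$ gives $\zeta_z=-B^*\zeta$ on $M\setminus C$. By elliptic regularity, $\zeta\in W^{1,4}_{\rm loc}(M\setminus C)$.

By the Carleman similarity principle [MS, §2.3], a solution of such a system that vanishes on a nonempty open set vanishes on the whole component. Every component of $M\setminus C$ meets $M\setminus L$, because $C$ is a spine. Hence $\zeta=0$ almost everywhere. Then $c\cdot\Lambda=0$, so $c=0$. ∎

**Lemma 3.2.** *Let $G,G_n:L\times\mathbb C^2\to\mathbb C^2$ be measurable in the first variable and smooth in the second. Assume their derivatives of order $0,1,2$ in the second variable are bounded on bounded sets, uniformly in $n$. Let $\Pi,\Pi_n:C^0(C)\to\mathbb R^k$ be $C^1$ maps, bounded on bounded sets. Suppose that:*

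- *$G_n(\cdot,v)\rightharpoonup G(\cdot,v)$ weakly in $L^4(L)$ for every $v\in C^0(L)$;*
- *$\Pi_n\to\Pi$ uniformly on bounded sets;*
- *$v_0\in W^{1,4}(L)$ solves $(v_0)_{\bar z}=G(\cdot,v_0)$, and $d\Pi(v_0)$ is onto.*

*Then for large $n$ there are $v_n\in W^{1,4}(L)$ with*
$$(v_n)_{\bar z}=G_n(\cdot,v_n),\qquad\Pi_n(v_n)=\Pi(v_0),\qquad v_n\to v_0\ \text{uniformly}.$$

*Proof.* Take $B=\partial_vG(\cdot,v_0)$ and $\Lambda=d\Pi(v_0)$, and let $\mathcal R$ be the right inverse from Lemma 3.1. For $\xi$ in the closed unit ball of $C^0(L)$ put
$$\mathcal E_n(\xi)=\mathcal R\big(G_n(v_0+\xi)-G(v_0)-B\xi,\ \ \Lambda\xi+\Pi(v_0)-\Pi_n(v_0+\xi)\big).$$
Define $\mathcal E$ in the same way with $G,\Pi$ in place of $G_n,\Pi_n$. If $\xi$ is a fixed point of $\mathcal E_n$, then $v_0+\xi$ solves the two required equations.

The map $\mathcal R$ is compact into $C^0(L)$. So all the $\mathcal E_n$ take values in one compact convex set $\mathcal K\subset C^0(L)$ containing $0$. Compactness also gives $\mathcal E_n(\xi_n)\to\mathcal E(\xi)$ whenever $\xi_n\to\xi$. Hence $\mathcal E_n\to\mathcal E$ uniformly on compact sets.

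Finally, $\|\mathcal E(\xi)\|=o(\|\xi\|)$. So for each small $\delta>0$ and all large $n$, the continuous map $\mathcal E_n$ preserves $\mathcal K\cap\{\|\xi\|\le\delta\}$. Apply Schauder's theorem and let $\delta\to0$ slowly. ∎

## 4. Attaching arcs

Let $f$ be admissible over a Runge domain $K$. Let $S$ be a Runge set formed by attaching to $K$ finitely many disjoint smooth arcs. Each arc meets $K$ only at one or both of its endpoints, transversally to $\partial K$.

A *framing* of an arc consists of a regular curve $c$ in $\mathrm{Nil}_3$, parametrized by a lift of the arc, and a continuous field $V^\perp$ orthogonal to $V=c^{-1}\dot c$ and of the same length. At endpoints over $K$ we require
$$c=f,\qquad V-iV^\perp=2\phi\dot z .$$
If both endpoints lie in $K$, we also require that $(V\times V^\perp)_3\ne0$ somewhere, and that $-\int V_3^\perp$ gives the new loop the flux prescribed by $F$.

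Framings exist. Choose any regular curve with the required end data. To adjust the flux, insert $k$ laps of a closed horizontal curve, namely the horizontal lift of a small figure eight of signed area zero. On these laps start from the horizontal $V^\perp$ with $(V\times V^\perp)_3>0$, and turn it about $V$ by an angle in $[-\pi/4,\pi/4]$, cut off at the ends. The resulting contributions to the flux fill intervals that exhaust $\mathbb R$ as $k\to\infty$.

The construction has two further properties.

- **(F1)** The curve $\pi c$ can be kept in any connected open set containing its prescribed endpoints.
- **(F2)** If $f$ is upward, we can take $\pi c$ regular and $(V\times V^\perp)_3>0$ everywhere. Indeed, for a non-vertical $V$ the allowed vectors $V^\perp$ form an open semicircle.

Framings extend $f$ and $\phi$ continuously and equivariantly over $S$. Lifting through $\Phi$ extends $\psi$ to a nowhere zero continuous section over $S$ of a flat bundle $E$ as in §2.

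**Lemma 4.1.** *The extended pair $(f,\psi)$ is a uniform limit over $S$ of admissible immersions over $S$ and their spinors.*

*Proof.* Let $L$ be a regular neighbourhood of $S$, and choose a good spine $C\subset S$. Trivialize $E$ holomorphically near $L$. Put $v_0=T(1_KN(\psi))$ and $\eta=\psi-v_0$. Then $\eta$ is continuous on $S$ and holomorphic in its interior.

Choose $\eta_n$ holomorphic on $M$ with $\eta_n\to\eta$ uniformly on $S$. Choose open neighbourhoods $U_n\subset L$ of $S$ on which the $\eta_n$ are uniformly bounded, with $\operatorname{area}(U_n\setminus K)\to0$. Apply Lemma 3.2 with
$$G_n(v)=1_{U_n}N(v+\eta_n),\quad G(v)=1_KN(v+\eta),\quad\Pi_n(v)=P(v+\eta_n),\quad\Pi(v)=P(v+\eta).$$
The sections $v_n+\eta_n$ solve (2.2) on $U_n$, have the periods of $\psi$, and converge to $\psi$ on $S$. For large $n$ they have no zeros near $S$. ∎

## 5. Extension without vertical points

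Let $\psi$ be an upward solution of (2.2), and put $e^u=H(\psi)$. Since $\det(\psi,\bar\psi)=-4iH$, the vectors $\psi,\bar\psi$ form a basis of $\mathbb C^2$. Differentiating this determinant gives
$$\psi_z=u_z\psi+be^{-u}\bar\psi,\qquad\psi_{\bar z}=-e^u\bar\psi\tag{5.1}$$
for some function $b$. Equality of mixed derivatives is equivalent to
$$b_{\bar z}=0,\qquad u_{z\bar z}=e^{2u}-|b|^2e^{-2u}.\tag{5.2}$$
The pair $(u,b)$ is unchanged when $\mathrm{SL}_2(\mathbb R)$ acts on $\psi$.

Conversely, let $(u,b)$ solve (5.2) on a connected open set. Then the real linear system (5.1) is solvable on the universal cover with any initial value, and $e^{-u}H(\psi)$ is constant. If this constant is $1$, then $\psi$ is an upward solution of (2.2). It satisfies $\psi\circ\gamma=A_\gamma\psi$ with $A_\gamma\in\mathrm{SL}_2(\mathbb R)$, because this group commutes with (5.1) and acts simply transitively on each positive level set of $H$.

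The key step is a Runge theorem with parameters for (5.2).

**Lemma 5.1.** *Let $K\subset K_1\subset L$ be successive thickenings of a Runge domain $K$, and let $Y$ be a closed Euclidean ball. Let $(u_y,b_y)$, $y\in Y$, be solutions of (5.2) on a neighbourhood of $K_1$, continuous in $y$ for the $C^\infty$ topology. For every $\varepsilon>0$ there are solutions $(u'_y,b'_y)$ on $\operatorname{int}L$ which, as elements of $C^1(K)\times C^0(K)$, are continuous in $y$ and within $\varepsilon$ of $(u_y,b_y)$.*

*Proof.* **The Dirichlet problem.** For $a,b$ holomorphic near a domain $\Omega$, consider
$$u_{z\bar z}=|a|^2e^{2u}-|b|^2e^{-2u}.\tag{5.3}$$
This is the Euler–Lagrange equation of
$$J(u)=\int_\Omega|u_z|^2+\big(|a|e^u-|b|e^{-u}\big)^2 .$$
For fixed smooth boundary values, $J$ is strictly convex and coercive. By Trudinger's inequality [GT, §7.8], $e^{\pm2u}$ is bounded in every $L^p$, $p<\infty$, when $u$ is bounded in $W^{1,2}$. So there is a unique weak solution in $W^{1,2}$. It minimizes $J$ and is smooth.

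Let $u^*$ solve (5.3) with $b^*$ in place of $b$. Then
$$(u^*-u)_{z\bar z}=c\,(u^*-u)-(|b^*|^2-|b|^2)e^{-2u}$$
for some function $c\ge0$. The maximum principle gives
$$\sup_\Omega|u^*-u|\le\sup_{\partial\Omega}|u^*-u|+\mathrm{const}(\Omega)\sup_\Omega\big||b^*|^2-|b|^2\big|e^{-2u}.\tag{5.4}$$
Interior estimates then give continuous dependence in $C^1_{\rm loc}$.

**Choice of data.** Put $Z=L\setminus\operatorname{int}K_1$, a union of annuli, and let $\delta>0$. In the next three approximations we approximate at finitely many values of $y$ and use a partition of unity on $Y$. Each resulting family is a linear combination of finitely many fixed functions, with coefficients continuous in $y$.

1. Choose $\hat b_y$ holomorphic on $M$ and within $\delta$ of $b_y$ on $K_1$.
2. By Runge–Mergelyan on annuli, choose $k_y$ holomorphic near $Z$ and within $\delta$ of $2u_y$ on $\partial K_1$.
3. Approximate $e^{k_y}$ on $Z$ by meromorphic functions $\beta_y$ on $M$.

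If the last approximation is close enough, the $\beta_y$ have no zeros or poles on a fixed neighbourhood of $Z$, and $v_y=\frac12\log|\beta_y|$ is within $\delta$ of $u_y$ on $\partial K_1$.

Let $\hat u_y$ solve (5.3) on $K_1$ with coefficients $(1,\hat b_y)$ and boundary values $v_y$. By (5.4), we can fix $\delta$ so small that $(\hat u_y,\hat b_y)$ is within $\varepsilon/2$ of $(u_y,b_y)$ in $C^1(K)\times C^0(K)$ for all $y$.

Choose $d$ holomorphic on $M$, without zeros on $Z$, such that every $d\cdot\beta_y$ is holomorphic. Choose finite unions $\Delta_n\subset\operatorname{int}Z$ of disjoint closed discs with $\operatorname{area}(Z\setminus\Delta_n)\to0$. The sets $K_1\cup\Delta_n$ are Runge. So there are $h_n$ holomorphic on $M$ with $h_n\to0$ uniformly on $K_1$ and $|d\cdot h_n-n|<1$ on $\Delta_n$. Put
$$g_n=d\cdot h_n,\qquad a_n=e^{g_n},\qquad b_{n,y}=\hat b_y+\beta_y(a_n-1).$$
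These functions are holomorphic on $M$. On $K_1$ we have $a_n\to1$ and $b_{n,y}\to\hat b_y$ uniformly, also in $y$. On $Z$ we have $|a_n|\to\infty$ in measure.

Let $u_{n,y}$ solve (5.3) on $L$ with coefficients $(a_n,b_{n,y})$ and boundary values $v_y$. By (5.4) it is continuous in $y$.

**Energy bound.** Since $e^{2v_y}=|\beta_y|$, we have on $Z$
$$\big||a_n|e^{v_y}-|b_{n,y}|e^{-v_y}\big|=e^{-v_y}\big||\beta_ya_n|-|\beta_ya_n+\hat b_y-\beta_y|\big|\le e^{-v_y}|\hat b_y-\beta_y|.$$
The right side does not depend on $n$. Take a fixed cutoff $\chi$, equal to $1$ on $Z$ and supported where all $v_y$ are smooth. Comparing with $\chi v_y$ shows that $J(u_{n,y})$ is bounded uniformly in $n$ and $y$. Hence $u_{n,y}$ is bounded in $W^{1,2}(L)$.

**The limit.** We claim that $u_{n,y}\to\hat u_y$ in $C^1(K)$, uniformly in $y$. Take any sequence of indices $n\to\infty$ and parameters $y_n\to y$. After passing to a subsequence, $u_n:=u_{n,y_n}$ converges to some $u_\infty$ weakly in $W^{1,2}(L)$ and almost everywhere, and $|a_n|\to\infty$ almost everywhere on $Z$.

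Then $b_{n,y_n}/a_n\to\beta_y$ almost everywhere on $Z$, while
$$\int_Z|a_n|^2\big(e^{u_n}-|b_{n,y_n}/a_n|\,e^{-u_n}\big)^2$$
stays bounded. Fatou's lemma forces $u_\infty=v_y$ almost everywhere on $Z$. So the trace of $u_\infty$ on $\partial K_1$ is $v_y$.

On $K_1$ the right sides of (5.3) are bounded in every $L^p$, $p<\infty$. Hence $u_n\to u_\infty$ in $C^1_{\rm loc}(\operatorname{int}K_1)$, and $u_\infty$ solves (5.3) there with coefficients $(1,\hat b_y)$. By uniqueness $u_\infty=\hat u_y$ on $K_1$. This proves the claim.

Finally, $u'_y=u_{n,y}+\operatorname{Re}g_n$ and $b'_y=a_nb_{n,y}$ solve (5.2). For large $n$ they have the required properties. ∎

**Proposition 5.2.** *Let $L$ be a thickening of a Runge domain $K$. Every upward admissible immersion $f$ over $K$ is a $C^1$ limit, over $K$, of upward admissible immersions over $L$.*

*Proof.* After enlarging $L$, it suffices to work over $\operatorname{int}L$. Choose successive thickenings $K\subset K_1\subset K_2\subset L$ with $f$ defined and upward over $K_2$. Choose a spine in $\operatorname{int}K$.

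For a solution $\psi'$ of (2.2) with $\psi'\circ\gamma_j=A_j\psi'$, put
$$\mathcal P(\psi')=(A_1,\dots,A_l,P(\psi'))\in\mathrm{SL}_2(\mathbb R)^l\times\mathbb R^{4l}.$$
Let $\psi$ be the spinor of $f$ and let $y_0=\mathcal P(\psi)$.

We first realize every value near $y_0$ over $K_2$. A tuple $A$ near $(R_{\gamma_j})_j$ defines a representation $\gamma\mapsto A_\gamma$ of the free group $\pi_1(K_2)$. On the universal cover of $K_2$, take a smooth compactly supported function $\chi$ whose translates sum to $1$. Put
$$\Theta_A(x)=\sum_\gamma\chi(\gamma^{-1}x)\,A_\gamma R_\gamma^{-1}.$$
Then $\Theta_A(\gamma x)=A_\gamma\Theta_A(x)R_\gamma^{-1}$ and $\Theta_R=I$. So $\Theta_A$ is invertible for $A$ near $R$.

For a section $v$ of $E$ put $\psi'=\Theta_Av$. Then $\Theta_A^{-1}(\psi'_{\bar z}+H(\psi')\bar\psi')$ is again a section of $E$. Together with $P(\psi')$, it defines a $C^1$ map of $A$ and $v\in W^{1,4}$ into $L^4\times\mathbb R^{4l}$. By Lemmas 2.1 and 3.1, its derivative in $v$ at $(R,\psi)$ has a bounded right inverse.

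The implicit function theorem gives upward solutions $\psi_y$ over $K_2$, for $y$ in a closed coordinate ball $Y$ centred at $y_0$, with
$$\psi_{y_0}=\psi,\qquad\mathcal P(\psi_y)=y.$$
By elliptic regularity they are continuous in $y$ for the $C^\infty$ topology in the interior. Their data $(u_y,b_y)$ are single valued.

Apply Lemma 5.1. Let $\psi'_y$ solve (5.1) for $(u'_y,b'_y)$ with
$$\psi'_y(\tilde p_0)=e^{(u'_y-u_y)(p_0)/2}\,\psi_y(\tilde p_0).$$
This is an upward solution of (2.2) over $\operatorname{int}L$. By continuous dependence for linear ordinary differential equations, $y\mapsto\mathcal P(\psi'_y)$ is continuous and tends uniformly to the identity as $\varepsilon\to0$.

For small $\varepsilon$, Brouwer's theorem applied to $y\mapsto y-\mathcal P(\psi'_y)+y_0$ gives a parameter $y$ with $\mathcal P(\psi'_y)=y_0$. Moreover $y\to y_0$ as $\varepsilon\to0$. The corresponding immersions are admissible and converge to $f$ over $K$. ∎

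## 6. Extension by oscillation

In §§6–7 the representation $\rho$ is trivial. Then $R_\gamma=\pm I$, so $m=st$ and $r=s/t$ are single valued. Put $\alpha=\arg r$. Where $st\neq0$ we have $H=-\frac12|m|\sin\alpha$, and (2.2) is equivalent to
$$\frac{m_{\bar z}}m=\frac{\bar m}2\sin2\alpha,\qquad\frac{r_{\bar z}}r=-\frac{i\bar m}2(1-\cos2\alpha).\tag{6.1}$$
The right sides are bounded by $|m|$, whatever the value of $r$.

We first factor out the zeros. Let $f$ be admissible over a Runge domain $K$. On a slight thickening of $K$, apply $T$ to the right sides of (6.1), set equal to zero where $st=0$. Call the result $(\mu^*,\sigma^*)$. Then
$$se^{-(\mu^*+\sigma^*)/2}\quad\text{and}\quad te^{-(\mu^*-\sigma^*)/2}$$
are holomorphic. They have no common zeros, and neither vanishes identically because $H\not\equiv0$.

Choose meromorphic functions $m_0,r_0$ on $M$ having the divisors of $me^{-\mu^*}$ and $re^{-\sigma^*}$ on $K$, and no other zeros or poles. After multiplying them by zero-free holomorphic functions, we may assume that $m/m_0$ and $r/r_0$ have logarithms on $K$. Thus
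$$m=m_0e^\mu,\qquad r=r_0e^\sigma,\qquad w=(\mu,\sigma)\in W^{1,4}(K).$$

On $\widetilde M$ we have $m_0=s_0t_0$ and $r_0=s_0/t_0$, with $s_0,t_0$ holomorphic and without common zeros. Any continuous pair $w=(\mu,\sigma)$ on a subset of $M$ defines the nowhere zero spinor
$$\big(s_0e^{(\mu+\sigma)/2},\ t_0e^{(\mu-\sigma)/2}\big).$$
For $w\in W^{1,4}$, this spinor solves (2.2) exactly when
$$w_{\bar z}=Q(w):=\frac{\overline{m_0e^\mu}}2\big(\sin2\alpha,\ -i(1-\cos2\alpha)\big),\qquad\alpha=\arg r_0+\operatorname{Im}\sigma.\tag{6.2}$$
Over a compact set and for bounded $\mu$, the function $Q$ and its derivatives in $w$ are bounded *independently of $\sigma$*.

We write $P(w)$ for the periods of this spinor. Lemma 2.1 still applies, since $w$ is a local coordinate for $\psi$ wherever $H\ne0$.

**Proposition 6.1.** *Let $\rho$ be trivial and let $L$ be a thickening of a Runge domain $K$. Every admissible immersion over $K$ is a $C^1(K)$ limit of admissible immersions over $L$.*

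*Proof.* Again it suffices to work on $\operatorname{int}L$. Represent the immersion by $w$, and choose a good spine in $\operatorname{int}K$.

**Step 1.** Put $v_0=T(1_KQ(w))$. Then $\eta=w-v_0$ is continuous on $K$ and holomorphic in its interior. Approximate it uniformly on $K$ by holomorphic maps $\eta_n$ on $M$. Apply Lemma 3.2 with
$$G_n(v)=1_KQ(v+\eta_n),\qquad\Pi_n(v)=P(v+\eta_n),$$
the limits $G,\Pi$ being defined by $\eta$. For a large index we obtain $w'=(\mu',\sigma')\in W^{1,4}(L)$, as close to $w$ on $K$ as we wish, with
$$w'_{\bar z}=1_KQ(w'),\qquad P(w')=P(w).$$
The spine is still good for $w'$.

**Step 2.** Put
$$k=T\big(-\tfrac i2\,1_{L\setminus K}\,\overline{m_0e^{\mu'}}\big).$$
This function is continuous on $L$ and holomorphic in $\operatorname{int}K$.

Choose finite unions $\Delta_n\subset\operatorname{int}L\setminus K$ of disjoint closed discs with $\operatorname{area}(L\setminus(K\cup\Delta_n))\to0$. Choose $g_n$ holomorphic on $M$ with
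$$|g_n+k|<1/n\ \text{ on }K,\qquad|g_n-nz|<1/n\ \text{ on }\Delta_n .$$
By the Riemann–Lebesgue lemma, $e^{\pm2i\operatorname{Im}g_n}\rightharpoonup0$ weakly in $L^4(L\setminus K)$.

Put $G_n(v)=Q(v+(0,g_n))$. These functions satisfy the uniform bounds of Lemma 3.2, because the bounds on $Q$ do not depend on $\sigma$. By (6.2), for every continuous $v=(\mu,\sigma)$ they converge weakly to
$$G(v)=\begin{cases}Q(v-(0,k))&\text{on }K,\\[2pt] \big(0,\,-\tfrac i2\,\overline{m_0e^\mu}\big)&\text{on }L\setminus K.\end{cases}$$
By the choice of $k$, the function $w'+(0,k)$ solves $v_{\bar z}=G(v)$.

Apply Lemma 3.2 at this solution, with $\Pi_n(v)=P(v+(0,g_n))$ and $\Pi(v)=P(v-(0,k))$. The resulting functions $w_n=v_n+(0,g_n)$ solve (6.2) on all of $L$. They satisfy $P(w_n)=P(w)$ and converge to $w'$ uniformly on $K$. ∎

## 7. Pushing the boundary outwards

**Lemma 7.1.** *Let $\rho$ be trivial and let $f$ be admissible over a Runge domain $L$. Let $\lambda$ be a smooth properly embedded arc in $L$, transverse to $\partial L$, that cuts off a closed disc $D$. Let $U$ be a neighbourhood of $\lambda$. Then there are admissible immersions $f_n$ over $L$ such that:*

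- *$f_n\to f$ in $C^1$ on $L_0=\overline{L\setminus D}$;*
- *$x_1\circ f_n\to x_1\circ f$ uniformly on $L$;*
- *$x_2\circ f_n\to+\infty$ uniformly on $D\setminus U$.*

*Proof.* After slightly enlarging $L$ and prolonging $\lambda$, it suffices to construct solutions in $W^{1,4}(L)$. Represent $f$ on $L$ by $w$ as in §6, and choose a good spine in $\operatorname{int}L_0$.

Take a collar $\lambda\times[0,1]\subset D\cap U$ with $\lambda=\lambda\times\{0\}$ and $\partial\lambda\times[0,1]\subset\partial L$. Take an interior point $q$ of $\lambda$ with $m(q)\neq0$. For large $n$ put
$$D_n=D\setminus(\lambda\times[0,1/n)),\qquad\delta_n=\{q\}\times[0,1/n].$$
The set $S_n=L_0\cup\delta_n\cup D_n$ is Runge.

Orient $\delta_n$ towards $D_n$, and write $mr\dot z=|mr\dot z|e^{-i\omega}$ along it, with $\omega$ continuous. Choose continuous $\chi_1,\chi_2:\delta_n\to[0,1]$ that vanish at the endpoints, with $\chi_1\not\equiv0$ and $\chi_2=1$ on $\operatorname{supp}\chi_1$. For $\nu>0$ put $g=\nu\chi_1+i\omega\chi_2$ on $\delta_n$, and $g=0$ on $L_0\cup D_n$.

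Consider data $w+(0,g)+(\epsilon_1,\epsilon_2)$ on $\delta_n$, where $\epsilon_1,\epsilon_2$ are continuous functions of modulus at most $1/10$. The increment of $x_2$ along $\delta_n$ is
$$\operatorname{Re}\int_{\delta_n}\big(mr\,e^{g+\epsilon_1+\epsilon_2}-mr^{-1}e^{-g+\epsilon_1-\epsilon_2}\big)\,dz.\tag{7.1}$$
The second term is bounded independently of $\nu$, and so is the first term off $\operatorname{supp}\chi_1$. On $\operatorname{supp}\chi_1$, the first term contributes an integrand with real part at least $\frac12|mr\dot z|e^{\nu\chi_1}$. So we can choose $\nu=\nu_n$ such that (7.1) exceeds $n$ for all such $\epsilon_1,\epsilon_2$.

Choose $g_n$ holomorphic on $M$ and within $1/n$ of $g$ on $S_n$. Then $|g_n|<1/n$ on $L$ outside a strip whose area tends to zero. Hence $Q(v+(0,g_n))\to Q(v)$ in $L^4$ for every continuous $v$.

Lemma 3.2, with $\Pi_n(v)=P(v+(0,g_n))$, gives solutions $w_n=v_n+(0,g_n)$ of (6.2) with $P(w_n)=P(w)$ and $v_n\to w$ uniformly. Let $f_n$ be the corresponding immersions.

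The first assertion holds because $w_n\to w$ uniformly on $L_0$. The second holds because $(x_1\circ f_n)_z=m_0e^{\mu_n}\to m$ uniformly on $L$. For the third, note that $x_2\circ f_n(q)$ is bounded and that $x_2\circ f_n$ increases by more than $n$ along $\delta_n$. Its oscillation on $D_n$ is bounded, since the $w_n$ are uniformly bounded there and the $D_n$ have bounded intrinsic diameter. Finally, $D\setminus U\subset D_n$. ∎

**Proposition 7.2.** *Let $\rho$ be trivial and let $L$ be a thickening of a Runge domain $K$. Let $f$ be admissible over $K$, with $|\pi f|>\tau>0$ on $\partial K$. Then $f$ is a $C^1(K)$ limit of admissible immersions $f'$ over $L$ with*
$$|\pi f'|>\tau\ \text{ on }L\setminus\operatorname{int}K,\qquad|\pi f'|>\tau+1\ \text{ on }\partial L.$$

*Proof.* Divide each component of $\partial K$ into at least three closed arcs $I_j$, so short that $\ell_j(\pi f)>\tau$ on $I_j$ for some linear functional $\ell_j$ of norm one. Join the division points to $\partial L$ by disjoint arcs across the collar. This divides the collar into closed discs $\Omega_j$. Let $\Sigma_j\subset\partial\Omega_j$ be the union of $I_j$ and its two adjacent arcs.

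Let $p$ be the common endpoint of $I_i$ and $I_j$. The open convex set $\{\ell_i>\tau,\ \ell_j>\tau\}$ contains $\pi f(p)$ and its large positive multiples. By (F1), we can frame the arc from $p$ so that $\pi c$ stays in this set and ends where $\ell_i,\ell_j>\tau+1$.

Apply Lemma 4.1. A thin regular neighbourhood of the union of $K$ and the arcs has a thickening containing $L$, so Proposition 6.1 applies next. We obtain an admissible approximation over $L$, still called $f$, with
$$\ell_j(\pi f)>\tau\ \text{ on }\Sigma_j,\qquad\ell_j(\pi f)>\tau+1\ \text{ on }\Sigma_j\cap\partial L.\tag{7.2}$$

Choose an arc $\lambda_j\subset\Omega_j$ close to $\Sigma_j$ that cuts off a disc $D_j\subset\Omega_j\setminus\Sigma_j$. Choose a small neighbourhood $U_j$ of $\lambda_j$. We can do this so that (7.2) holds with $\Sigma_j$ replaced by the closure $B_j$ of $(\Omega_j\setminus D_j)\cup U_j$.

Treat the indices $j$ one at a time. Rotate about the $x_3$-axis so that $\ell_j=x_1$, apply Lemma 7.1 to $D_j$, and rotate back. For large $n$ the inequalities on $B_j$ persist, and $|\pi f_n|>\tau+1$ on $D_j\setminus U_j$. So the required inequalities hold on $\Omega_j$.

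The change is arbitrarily small on $K$ and on every other $\Omega_i$, since these sets are disjoint from $D_j$. Hence all strict inequalities already arranged there persist. ∎

## 8. Proofs of the theorems

The existence statements follow from the approximation statements. Indeed, take for $K$ a small disc, map one lift of it conformally onto a piece of the minimal graph $x_3=0$, and extend by equivariance.

Let $f_0$ be the given immersion over $K_0=K$. Choose an exhaustion of $M$ by Runge domains with $K_j\subset\operatorname{int}K_{j+1}$, where $K_{j+1}$ is a regular neighbourhood either of $K_j$ or of $K_j$ with one arc attached at both ends. Such an exhaustion exists because a Runge domain is obtained from a smaller one by attaching only collars and $1$-handles.

We construct admissible immersions $f_j$ over $K_j$, with $f_{j+1}$ as close to $f_j$ in $C^1$ over $K_j$ as we please. If the errors decrease fast enough, the sequence converges in $C^1_{\rm loc}$ to an immersion $f$ that is arbitrarily close to $f_0$ over $K$. The limit is conformal and satisfies (2.1) weakly, so it is smooth and minimal. Equivariance and flux pass to the limit.

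**Theorem A.** The function $H$ has constant sign. We may assume it is positive: otherwise compose with the isometry $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$, which conjugates $\rho$ and changes the sign of $F$.

Suppose $f_j$ is upward. If there is an arc, frame it as in (F2) and apply Lemma 4.1. This gives an upward admissible approximation over a thin regular neighbourhood $K'$ of the union of $K_j$ and the arc. If there is no arc, put $K'=K_j$. In both cases $K_{j+1}$ is a thickening of $K'$, and Proposition 5.2 gives an upward $f_{j+1}$.

Choose the errors so small that all later changes of $H$ on $K_j$ add up to less than $\min_{K_j}H(\psi_j)$, where $\psi_j$ is the spinor of $f_j$. Then the limit is upward, hence nowhere vertical. ∎

**Theorem B.** The curve $\pi f_0(\partial K)$ omits some point of the plane. After a left translation, we may assume $|\pi f_0|>\tau_0>0$ on $\partial K$.

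Suppose $|\pi f_j|>\tau_0+j$ on $\partial K_j$. If there is an arc, use (F1) to frame it with $|\pi c|>\tau_0+j$. Lemma 4.1 gives an admissible approximation over a thin regular neighbourhood $K'$, satisfying the same inequality on $K'\setminus\operatorname{int}K_j$. If there is no arc, put $K'=K_j$.

Proposition 7.2 now gives $f_{j+1}$ with
$$|\pi f_{j+1}|>\tau_0+j\ \text{ on }K_{j+1}\setminus\operatorname{int}K_j,\qquad|\pi f_{j+1}|>\tau_0+j+1\ \text{ on }\partial K_{j+1}.$$
If the errors sum to less than $1$, the limit satisfies $|\pi f|>\tau_0+j-1$ on $K_{j+1}\setminus K_j$ for every $j$. So $\pi f$ is proper. Hence $f$ is proper, and it is complete because $\mathrm{Nil}_3$ is complete. ∎
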